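\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Std}{\mathcal{N}}
\newcommand{\ID}[1]{\mathrm{I}\Delta_{#1}}
\newcommand{\LD}[1]{\mathrm{L}\Delta_{#1}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\Exp}{\mathrm{Exp}}

\title{Induction and collection without exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study Paris's problem of whether \(\Delta_1\) induction implies \(\Sigma_1\) collection in the case left open by Slaman and Thapen, where exponentiation may be partial.
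  For arithmetic with one additional predicate symbol we prove that the answer is negative, and that it remains negative under every axiom ``\(x^{g(x)}\) exists'' that falls short of Thapen's primitive recursive condition on \(g\).
  For the language of arithmetic itself we obtain a negative answer conditionally, from either of two complexity-theoretic assumptions.
  In the presence of exponentiation we answer the parameter-free form of the problem positively.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The fragments of Peano arithmetic are obtained by restricting the schemata of induction, of the least number principle, and of collection to formulas of a given complexity.
Most implications between them were determined by Paris and Kirby \cite{PK78}.
The \(\Delta_n\) formulas are an exception.
By a result of Gandy, the least number principle \(\LD{n}\) is equivalent to the collection schema \(\BS{n}\) (see \cite[Section~I.2]{HP93}), and it clearly implies the induction schema \(\ID{n}\).
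Paris asked whether \(\ID{n}\) implies \(\BS{n}\).
The question appears in the problem list of Clote and Kraj\'{\i}\v{c}ek \cite{CK93}.

Beklemishev \cite{Bek03a} reduced the case \(n = 1\) to a question about oracle computations, and in \cite{Bek03b} he separated the quantifier-free versions of induction and of the least number principle in the presence of a free function symbol.
Slaman \cite{Sla04} then proved \(\ID{n} + \exp \vdash \BS{n}\), which solves the problem for \(n \geq 2\).
For \(n = 1\), Thapen \cite{Tha05} showed that much less than \(\exp\) suffices: it is enough that \(x^y\) exists for some \(y\) so large that \(x\) is below a fixed primitive recursive function of \(y\).
As far as we know, it has remained open whether any exponentiation is needed, both in the language of arithmetic and in languages with additional predicates.
We also know of no solution of the parameter-free form of the problem, which is studied in \cite{CFL05}.

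Our approach has a parallel in the analysis of saturation theorem provers by Hetzl and Vierling \cite{HV21}.
They show that ground Skolem terms do the work of induction parameters: adding Skolem constants in rounds, each round applying induction to formulas with ground terms of the previous rounds, has the refutational strength of the schema with parameters.
They combine this with nonstandard models to obtain unprovability results.
We use a similar iteration to build models.
An instance of \(\ID{1}\) is satisfied as soon as there is a point at which its two defining formulas fail to be complementary.
We adjoin a Skolem constant for such a point and repeat, with the new ground terms as parameters.
The difficulty is to choose the constants so that none of their ground terms repairs a given failure of collection.

We prove the following results.
\begin{enumerate}[label=(\arabic*)]
\item With one additional unary predicate symbol, \(\ID{1}\) does not prove \(\BS{1}\).
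  This remains so if we add ``\(x^{g(x)}\) exists for all \(x\)'', where \(g\) is any nondecreasing \(\Delta_0\) function that fails Thapen's condition (Theorem~\ref{thm:oracle}).
\item In the language of arithmetic the same holds if the \(\Delta_0\) hierarchy collapses (Theorem~\ref{thm:collapse}).
\item In the language of arithmetic \(\ID{1}\) does not prove \(\BS{1}\) if some \(\Delta_0\) function is exponentially hard to compute (Theorem~\ref{thm:hardness}).
\item Over \(\IS{n-1} + \exp\), parameter-free \(\Delta_n\) induction implies the parameter-free \(\Delta_n\) least number principle (Theorem~\ref{thm:parameterfree}).
\end{enumerate}
Results (1) and (4) are unconditional.
We do \emph{not} obtain an unconditional solution of Paris's problem in the language of arithmetic.
There is a reason for this: our separations hold over all true \(\Pi_1\) sentences, and in that form they imply that the linear-time and polynomial-time hierarchies differ (Proposition~\ref{pro:necessity}).

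The closest earlier work on the negative side concerns the problem of Wilkie and Paris \cite{WP89} whether \(\ID{0} + \neg\exp\) proves \(\BS{1}\).
Conditional negative answers to that problem, from truth definitions and from a hardness assumption, are given by Adamowicz, Ko{\l}odziejczyk, and Paris \cite{AKP12}.
The use of Skolem hulls to violate collection goes back to \cite{PK78}.
What is new here is that the models satisfy \(\Delta_1\) induction.

Section~\ref{sec:preliminaries} introduces the theories and their Skolemization.
Section~\ref{sec:intervals} reduces \(\Delta_1\) induction to a statement about nested intervals and proves (4).
Section~\ref{sec:short} shows that the Skolem constants can be chosen short, and derives (1) and (2).
Section~\ref{sec:hardness} proves (3) and discusses the need for an assumption.

\section{Preliminary Definitions}
\label{sec:preliminaries}

In Section~\ref{sec:theories} we define the theories and recall two results from the literature.
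In Section~\ref{sec:skolemization} we pass to a Skolemized language, in which all models of this article are constructed.

\subsection{Induction and collection}
\label{sec:theories}

Let \(L_0 = \{0, 1, +, \cdot, <\}\) and \(L_\alpha = L_0 \cup \{\alpha\}\), where \(\alpha\) is a unary predicate symbol.
Throughout, \(L\) is one of these languages and \(\Std\) is an \(L\) structure whose \(L_0\) part is the standard model \(\Nat\).
The classes \(\Delta_0\), \(\Sigma_n\), and \(\Pi_n\) refer to \(L\).
By \(\Pi_1(\Std)\) we denote the set of \(\Pi_1\) sentences true in \(\Std\).
All theories contain the axioms for the nonnegative parts of discretely ordered rings and the schema \(\ID{0}\) of induction for \(\Delta_0\) formulas.

\begin{definition}
  Let \(n \geq 1\).
  The schema \(\ID{n}\) consists of the universal closures of the formulas
  \[
    (\forall x)(\varphi(x) \leftrightarrow \neg\psi(x)) \wedge \varphi(0) \wedge (\forall x)(\varphi(x) \rightarrow \varphi(x+1)) \rightarrow (\forall x)\varphi(x),
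  \]
  where \(\varphi\) and \(\psi\) are \(\Sigma_n\) formulas.
  The schema \(\LD{n}\) states that if \(\varphi\) and \(\psi\) are complementary and \(\varphi\) holds somewhere, then there is a least \(x\) with \(\varphi(x)\).
  In \(\ID{n}^-\) and \(\LD{n}^-\) we require \(x\) to be the only free variable of \(\varphi\) and \(\psi\).
  The schema \(\BS{1}\) consists of the universal closures of
  \[
    (\forall x < a)(\exists y)\theta \rightarrow (\exists t)(\forall x < a)(\exists y < t)\theta, \qquad \theta \in \Delta_0.
  \]
\end{definition}

A \emph{\(\Delta_0\) function} is a polynomially bounded function on \(\Nat\) whose graph is \(\Delta_0\) definable in \(\Std\).
These functions are closed under composition and bounded minimization.
The relation \(x^y = z\) is \(\Delta_0\) (see \cite[Section~V.3]{HP93}), so the digits of a number in a given base are accessible to \(\Delta_0\) formulas.
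We write \(|x|\) for the binary length of \(x\), and \(\langle x_1, \dots, x_r\rangle\) for a polynomial coding of \(r\)-tuples.

\begin{definition}
  Let \(g\) be a nondecreasing \(\Delta_0\) function of \(L_0\).
  By \(\Exp_g\) we denote the sentence \((\forall x)(\exists y)\, y = x^{g(x)}\).
  We call \(g\) \emph{slow} if there is no primitive recursive function \(p\) such that \(x < p(g(x))\) for all \(x\).
\end{definition}

Constant functions are slow, and so is any \(g\) that grows like the inverse of the Ackermann function.
The functions that are not slow are those which meet Thapen's condition.
We use only the following special case of his theorem.

\begin{theorem}[Thapen \cite{Tha05}]
  \label{thm:thapen}
  In \(L_0\) we have \(\ID{1} + (\forall x)(\exists y)\, y = x^{|x|} \vdash \BS{1}\).
\end{theorem}

A cut \(I\) of a model \(N\) of Peano arithmetic is \emph{semiregular} if \(X \cap I\) is bounded in \(I\) for every set \(X\) that is coded in \(N\) and whose cardinality in \(N\) belongs to \(I\).

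\begin{theorem}[Kirby and Paris \cite{KP77}; see {\cite[Section~IX.3]{Sim09}}]
  \label{thm:semiregular}
  Let \(N\) be a countable model of Peano arithmetic and let \(\nu, \ell \in N\) satisfy \(p(\nu) < \ell\) for every primitive recursive function \(p\).
  Then there is a semiregular cut \(I\), closed under addition and multiplication, with \(\nu \in I\) and \(\ell \notin I\).
\end{theorem}

\subsection{Skolemization}
\label{sec:skolemization}

\begin{definition}
  The language \(L^*\) extends \(L\) by a symbol for each \(\Delta_0\) function.
  By \(\Std^*\) we denote the corresponding expansion of \(\Std\), and by \(T\) the set of universal \(L^*\) sentences true in \(\Std^*\).
\end{definition}

\begin{lemma}
  \label{lem:skolem}
  \begin{enumerate}[label=(\roman*)]
  \item In \(T\) every bounded \(L^*\) formula is equivalent to an open \(L^*\) formula and to a \(\Delta_0\) formula of \(L\).
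  \item \(T\) proves every true sentence \((\forall \vec{x})\varphi\) with \(\varphi\) bounded. In particular, \(T \vdash \Pi_1(\Std) + \ID{0}\).
  \item A substructure of a model of \(T\) is a model of \(T\), and bounded formulas are absolute between the two.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let \(\varphi\) be open and let \(f(\vec{x})\) be the least \(y \leq t(\vec{x})\) with \(\varphi(\vec{x}, y)\), or \(0\) if there is none.
  Then \(f\) is a \(\Delta_0\) function and \(T\) proves \((\exists y \leq t)\varphi \leftrightarrow \varphi(\vec{x}, f(\vec{x}))\).
  This eliminates bounded quantifiers and gives (ii) and (iii).
  A bounded \(L^*\) formula is equivalent in \(\Std^*\) to a \(\Delta_0\) formula, and by (ii) this equivalence is provable in \(T\).
\end{proof}

We use this lemma tacitly from now on.
Since \(T\) has a Skolem function for every bounded formula, adjoining constants to a model of \(T\) and taking the values of all ground terms yields a model of \(T\) again.
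Every such value is bounded by a polynomial in the generators.

\section{\texorpdfstring{\(\Delta_1\)}{Delta1} induction and nested intervals}
\label{sec:intervals}

In Section~\ref{sec:requests} we show that each instance of \(\ID{1}\) can be satisfied by a single Skolem constant that lies in a certain sequence of nested intervals.
In Section~\ref{sec:parameterfree} we see what happens when exponentiation is available: a failure of collection then produces nested intervals that have no common point, and it does so without parameters.

\subsection{Requests for Skolem constants}
\label{sec:requests}

\begin{definition}
  A \emph{base model} is a model \(M\) of \(T\) with a distinguished element \(b \geq 2\) such that the initial segment
  \[
    I(M) = \{ j \in M \mid b^j \text{ exists in } M \}
  \]
  is closed under multiplication.
\end{definition}

The powers \(b^j\) with \(j \in I(M)\) are cofinal in \(M\), since every positive element lies between two consecutive ones.

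\begin{definition}
  A \emph{request} over a base model \(M\) consists of an element \(a \in M\) and two \(\Delta_0\) formulas \(\theta(x,y)\) and \(\eta(x,y)\) with parameters in \(M\).
  We let \(u_0 = 0\), \(v_0 = a\), and for \(j \in I(M)\)
  \begin{align*}
    v_{j+1} &= \min\{ x \in [u_j, v_j] \mid x = v_j \vee (\exists y < b^j)\eta(x,y) \}, \\
    u_{j+1} &= \max\{ x \in [u_j, v_{j+1}] \mid x = u_j \vee (\exists y < b^j)\theta(x,y) \}.
  \end{align*}
  The intervals of the request are \(J_j = \{ x \mid u_j < x < v_j \}\).
  The request is \emph{pending} if all \(J_j\) with \(j \in I(M)\) are nonempty.
  It is \emph{met} by an element that belongs to all of them.
\end{definition}

The first \(j\) steps of the recursion are coded by a number with \(2j+2\) digits in base \(a+2\), and a bounded formula checks this code.
As \(I(M)\) is closed under multiplication, the code is bounded by a power of \(b\) in \(M\).
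Hence \(u_j\) and \(v_j\) exist in \(M\), and they are the same in every model of \(T\) extending \(M\).
The intervals \(J_j\) are nested.

\begin{proposition}
  \label{pro:requests}
  Let \(M\) be a base model.
  If every pending request over \(M\) is met by an element of \(M\), then \(M \models \ID{1}\).
\end{proposition}
\begin{proof}
  Assume that \((\exists y)\theta\) and \((\exists y)\eta\) define a set \(X\) and its complement, that \(X\) contains \(0\) and is closed under successor, and that \(a \notin X\).
  Consider the request given by \(a\), \(\theta\), and \(\eta\).
  By \(\Delta_0\) induction along the code of the recursion, \(u_j\) is \(0\) or has a \(\theta\) witness, and \(v_j\) is \(a\) or has an \(\eta\) witness.
  Thus \(u_j \in X\) and \(v_j \notin X\).
  Since \(u_j + 1 \in X\), we have \(u_j + 1 \in J_j\), so the request is pending.

  Let \(c\) meet the request.
  An element of \(J_{j+1}\) has neither a \(\theta\) witness nor an \(\eta\) witness below \(b^j\).
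  Since the powers of \(b\) are cofinal, \(c\) belongs neither to \(X\) nor to its complement, a contradiction.
\end{proof}

\subsection{Exponentiation and parameters}
\label{sec:parameterfree}

The idea of turning a failure of collection into a cut in a lexicographic order is due to Slaman \cite{Sla04}.
We apply it to permutations, for which the cut is always \(\Delta_n\), and we replace the one remaining parameter by a definable element, that is, by a ground Skolem term.

We use two standard facts \cite[Section~I.2]{HP93}.
Call a formula \(\Delta_0(\Sigma_{n-1})\) if it is built from \(\Sigma_{n-1}\) formulas by connectives and bounded quantifiers.
In \(\IS{n-1}\) these formulas satisfy induction, and each of them is equivalent to a \(\Sigma_n\) formula.

\begin{theorem}
  \label{thm:parameterfree}
  For \(n \geq 1\), the schemata \(\ID{n}^-\) and \(\LD{n}^-\) of \(L_0\) are equivalent over \(\IS{n-1} + \exp\).
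\end{theorem}
\begin{proof}
  Clearly \(\LD{n}^- \vdash \ID{n}^-\).
  Now work in \(\IS{n-1} + \exp + \ID{n}^-\).
  Let \(P\) be a nonempty set such that \(P\) and its complement are defined by \((\exists y)\theta\) and \((\exists y)\eta\), where \(\theta\) and \(\eta\) are parameter-free \(\Pi_{n-1}\) formulas.
  Let \(a\) be the first component of the least pair \(\langle x, y\rangle\) with \(\theta(x,y)\).
  Then \(a \in P\), and \(a\) has a parameter-free \(\Sigma_n\) definition.
  So we may use \(a\) in \(\ID{n}^-\).

  Let \(f(x)\) be the least \(y\) with \(\theta(x,y) \vee \eta(x,y)\).
  If \(f\) is bounded on \([0,a]\), then \(P \cap [0,a]\) is \(\Delta_0(\Sigma_{n-1})\) definable and has a least element.
  Assume that \(f\) is unbounded on \([0,a]\).

  For each \(t\), let \(\sigma_t\) list the \(x \leq a\) with \(f(x) \leq t\), ordered first by \(f(x)\) and then by \(x\).
  This list is coded, and ``\(\sigma = \sigma_t\)'' is \(\Delta_0(\Sigma_{n-1})\).
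  For \(t \leq t'\) the list \(\sigma_t\) is a prefix of \(\sigma_{t'}\), and each \(\sigma_t\) omits some \(x \leq a\).
  Let \(\pi_0, \dots, \pi_r\) be the permutations of \([0,a]\), written as lists, in lexicographic order.
  Say that \(\pi_i\) is \emph{left} (\emph{right}) at stage \(t\) if its prefix of the length of \(\sigma_t\) is lexicographically smaller (larger) than \(\sigma_t\).
  Both properties persist at later stages.

  Every \(\pi_i\) is left or right at the stage \(t = f(x)\), where \(x\) is its last entry.
  Otherwise \(\sigma_t\) would be a prefix of \(\pi_i\) containing \(x\), and would omit nothing.
  Hence
  \[
    X = \{ i \leq r \mid \pi_i \text{ is left at some stage} \}
  \]
  and its complement both have parameter-free \(\Sigma_n\) definitions.

  At every stage \(t\) some permutation extends \(\sigma_t\), and it lies above all permutations that are left and below all that are right at \(t\).
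  Therefore \(\pi_0\) is never right, \(\pi_r\) is never left, and there is no stage at which \(\pi_i\) is left and \(\pi_{i+1}\) is right.
  So \(X\) contains \(0\), is closed under successor, and omits \(r\).
  This contradicts \(\ID{n}^-\).
\end{proof}

This proof needs numbers as large as \((a+1)!\).
In the following sections we work in models in which such numbers do not exist.

\section{Short Skolem constants}
\label{sec:short}

In this section we prove the unconditional separation.
Section~\ref{sec:constants} shows that all requests can be met by Skolem constants whose lengths add up to a quarter of the length of \(b\).
Consequently, every element of the resulting model has a short description.
In Section~\ref{sec:covers} we obtain a failure of collection from any \(\Delta_0\) formula that enumerates the numbers with short descriptions.

\subsection{Meeting all requests}
\label{sec:constants}

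Let \(g\) be slow.
For every primitive recursive \(p\) there is an \(x\) with \(p(g(x)) \leq x\), and finitely many such functions are dominated by their sum.
By compactness there are a countable elementary extension \(N\) of \(\Std^*\) and an \(x^* \in N\) such that, for \(\nu = g(x^*)\), we have \(p(\nu) \leq x^*\) for all primitive recursive \(p\).
Let \(\ell\) be the largest power of two with \(2^{\ell^2} \leq x^*\).
Then \(p(\nu) < \ell\) for all primitive recursive \(p\); in particular \(\ell\) is nonstandard.
By Theorem~\ref{thm:semiregular} we can fix a semiregular cut \(I\) with \(\nu \in I\) and \(\ell \notin I\).
We let
\[
  b = 2^{\ell}, \qquad \beta_k = b^{1/2^{k+2}} \quad (k = 1, 2, \dots).
\]
Let \(M_0\) be the substructure of \(N\) generated by \(I \cup \{ b^j \mid j \in I \}\).
It contains all \(\beta_k\).
A substructure \(M\) of \(N\) generated by \(M_0\) and elements below \(b\) is a base model with \(I(M) = I\).

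\begin{lemma}
  \label{lem:short}
  Let \(M\) be such a substructure, let \(k \geq 1\) be standard, and consider a pending request over \(M\).
  There is an \(h < \beta_k\) in \(N\) such that the request is met in the substructure generated by \(M \cup \{h\}\).
\end{lemma}
\begin{proof}
  In \(N\) the recursion defining the intervals \(J_j\) can be continued for all \(j\).
  By overspill, \(J_{j'}\) is nonempty for some \(j' > I\).
  For \(j \leq j'\) let \(\kappa_j\) be the largest \(\kappa\) such that \(J_j\) has at least \(\beta_k^{\kappa}\) elements in \(N\).
  This sequence is nonincreasing.
  Since \(a < b^K\) for some \(K \in I\), we have \(\kappa_0 \leq 2^{k+2}K \in I\).

  The set \(X = \{ j < j' \mid \kappa_{j+1} < \kappa_j \}\) has at most \(\kappa_0\) elements.
  By semiregularity there is a \(j_0 \in I\) above \(X \cap I\).
  Let \(j_1\) be the least element of \(X \cup \{j'\}\) above \(j_0\).
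  Then \(j_1 > I\) and \(\kappa_{j_1} = \kappa_{j_0}\); call this value \(\kappa\).

  Now \(J_{j_0}\) has fewer than \(\beta_k^{\kappa+1}\) elements, and its subinterval \(J_{j_1}\) has at least \(\beta_k^{\kappa}\) elements.
  Hence \(J_{j_1}\) contains an element
  \[
    c = u_{j_0} + 1 + h \cdot \beta_k^{\kappa} \qquad \text{with } h < \beta_k.
  \]
  This element meets the request, because \(j_1 > I\).
  Finally, \(u_{j_0} \in M\), and \(\beta_k^{\kappa} \in M\) because \(\kappa \in I\).
\end{proof}

\begin{proposition}
  \label{pro:model}
  There is a substructure \(M\) of \(N\) with the following properties.
  \begin{enumerate}[label=(\roman*)]
  \item \(M\) is a base model with \(I(M) = I\), and \(M \models \ID{1} + \Exp_g\).
  \item Every element of \(M\) has the form \(D(b, b^j, w)\), where \(D\) is a \(\Delta_0\) function, \(1 \leq j \in I\), and \(w^2 < b\).
  \end{enumerate}
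\end{proposition}
\begin{proof}
  Enumerate the countably many requests with parameters in \(N\), each infinitely often.
  If the \(k\)-th request is a pending request over \(M_{k-1}\), let \(h_k < \beta_k\) be given by Lemma~\ref{lem:short}; otherwise let \(h_k = 0\).
  Let \(M_k\) be generated by \(M_{k-1} \cup \{h_k\}\), and let \(M\) be the union of the \(M_k\).
  A pending request over \(M\) is a pending request over all sufficiently late \(M_k\), so it is met.
  By Proposition~\ref{pro:requests} we have \(M \models \ID{1}\).

  Let \(x \in M\), say \(x < b^j\) with \(j \in I\).
  Then \(x < b^{\ell} \leq x^*\), so \(g(x) \leq \nu\).
  Hence \(x^{g(x)} \leq b^{j\nu} \in M\), and \(M \models \Exp_g\).

  For (ii), an element of \(M\) is the value of a term in \(h_1, \dots, h_k\), finitely many \(j_1, \dots, j_r \in I\), and the powers \(b^{j_1}, \dots, b^{j_r}\).
  Take \(j \in I\) above \(0, j_1, \dots, j_r\).
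  We write \(h_1, \dots, h_k, j_1, \dots, j_r\) as the digits of one number \(w\) in the mixed base \(\beta_1, \dots, \beta_k, \ell, \dots, \ell\).
  Then \(w < b^{1/4}\ell^r < \sqrt{b}\), and all arguments of the term are \(\Delta_0\) functions of \(b\), \(b^j\), and \(w\).
\end{proof}

\subsection{Covers}
\label{sec:covers}

\begin{definition}
  \label{def:cover}
  A \(\Delta_0\) formula \(C(x,z,y)\) is a \emph{cover} if the following holds in \(\Std\), where \(z \geq 2\) ranges over the powers of two.
  \begin{enumerate}[label=(C\arabic*)]
  \item For all \(z\) and \(m \geq 1\), at most \(m^2\lceil\sqrt{z}\rceil\) numbers \(x < z\) satisfy \(C(x,z,z^m)\).
  \item For every \(\Delta_0\) function \(D\) there is a \(c \geq 1\) such that, for all \(z\), all \(j \geq 1\), and all \(w\) with \(w^2 < z\), if \(x = D(z,z^j,w) < z\), then \(C(x,z,z^{cj})\).
  \end{enumerate}
\end{definition}

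\begin{proposition}
  \label{pro:cover}
  If there is a cover and \(g\) is slow, then
  \[
    \Pi_1(\Std) + \ID{1} + \Exp_g \nvdash \BS{1}.
  \]
\end{proposition}
\begin{proof}
  Let \(M\) be the model of Proposition~\ref{pro:model}, and let \(\chi(x,y)\) be the \(\Delta_0\) formula stating that \(y = b^m\) for some \(m \geq 1\) and that \(C(x,b,y)\).
  By Proposition~\ref{pro:model}(ii) and (C2) we have \(M \models (\forall x < b)(\exists y)\chi(x,y)\).

  Let \(1 \leq m \in I\).
  By (C1), in \(N\) at most \(m^3\lceil\sqrt{b}\rceil\) numbers \(x < b\) have a witness \(y \leq b^m\).
  Since \(m < \ell\), this is less than \(b\).
  So the bounded formula \((\exists x < b)(\forall y \leq b^m)\neg\chi(x,y)\) holds in \(N\), and therefore in \(M\).
  The powers \(b^m\) are cofinal in \(M\), so collection fails for \(\chi\).
\end{proof}

With an additional predicate we can write a cover into its interpretation.

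\begin{lemma}
  \label{lem:oracle}
  There is a computable set \(A \subseteq \Nat\) such that the \(L_\alpha\) structure \((\Nat, A)\) has a cover.
\end{lemma}
\begin{proof}
  Enumerate effectively the pairs consisting of a \(\Delta_0\) formula \(\delta(z,y,w,v)\) of \(L_\alpha\) and a polynomial bound in \(z,y,w\).
  For \(e \geq 1\), let \(D_e^A(z,y,w)\) be the least \(v\) below the \(e\)-th bound that satisfies the \(e\)-th formula in \((\Nat,A)\), or \(0\) if there is none.
  Every \(\Delta_0\) function of \((\Nat,A)\) has this form.
  We can compute numbers \(c_e \geq \max\{e,2\}\) such that, for \(w < z \leq y\) and \(y \geq 2\), the value \(D_e^A(z,y,w)\) depends only on \(A \cap [0, y^{c_e})\).

  We define \(A \cap [y,2y)\) by recursion on the powers of two \(y\).
  Whenever \(y = z^m\) with \(m \geq 2\) and \(z \geq 2\), and \(x < z\), we put \(y + z + x\) into \(A\) if and only if
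  \[
    x = D_e^A(z, z^j, w) \quad \text{for some \(e, j \geq 1\) and \(w\) with \(c_e j \leq m\) and \(w^2 < z\)}.
  \]
  No other numbers belong to \(A\).
  This condition depends only on \(A \cap [0,y)\).
  For distinct powers of two \(z\), the intervals \([y+z, y+2z)\) are disjoint, and they are contained in \([y,2y)\).
  Hence \(A\) is well defined and computable.

  Let \(C(x,z,y)\) be \(z^2 \leq y \wedge \alpha(y+z+x)\).
  Condition (C1) holds because \(e, j \leq m\), and (C2) holds for \(D_e^A\) with \(c = c_e\).
\end{proof}

\begin{theorem}
  \label{thm:oracle}
  In the language \(L_\alpha\), for every slow function \(g\) we have
  \[
    \ID{1} + \Exp_g \nvdash \BS{1}.
  \]
  In particular, \(\ID{1} \nvdash \BS{1}\) in \(L_\alpha\).
  This remains true after adding \(\Pi_1(\Nat, A)\), where \(A\) is the set of Lemma~\ref{lem:oracle}.
\end{theorem}
\begin{proof}
  Combine Lemma~\ref{lem:oracle} with Proposition~\ref{pro:cover}.
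\end{proof}

Thus no argument that remains valid in the presence of an additional predicate can weaken the primitive recursive condition in Thapen's theorem.

In the language \(L_0\), a cover can be obtained from a truth definition.
We say that the \(\Delta_0\) hierarchy \emph{collapses} if there is a \(k\) such that every \(\Delta_0\) formula of \(L_0\) is equivalent in \(\Nat\) to a prenex formula with \(k\) blocks of bounded quantifiers.

\begin{theorem}
  \label{thm:collapse}
  If the \(\Delta_0\) hierarchy collapses, then in \(L_0\) we have \(\Pi_1(\Nat) + \ID{1} + \Exp_g \nvdash \BS{1}\) for every slow \(g\).
\end{theorem}
\begin{proof}
  We use the usual truth definition for formulas with \(k\) blocks (cf.\ \cite{PD82}).
  It is a \(\Delta_0\) formula \(\mathrm{Sat}(e,u,y)\) such that for each such formula \(\varphi(u)\), with code \(e\), there is a \(d\) with
  \[
    \Nat \models \varphi(u) \leftrightarrow \mathrm{Sat}(e,u,y) \qquad \text{whenever } y \geq (u+2)^d.
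  \]
  It uses one quantifier bounded by \(y\) for each block, and one more for the sequence of values of the subterms.

  Let \(C(x,z,y)\) state that \(y = z^m\) for some \(m\), and that there are \(e, j \in [1,m]\) and \(w\) with \(w^2 < z\) such that \(x\) is the least \(v < z\) with \(\mathrm{Sat}(e, \langle z, z^j, w, v\rangle, y)\).
  Then (C1) is immediate.
  For (C2), the collapse provides a code \(e\) for the graph of \(D\).
  We take \(c \geq e\) so large that \(z^{cj} \geq (\langle z,z^j,w,v\rangle + 2)^d\) for all \(j \geq 1\) and \(w, v < z\).
  Now apply Proposition~\ref{pro:cover}.
\end{proof}

So a positive answer to Paris's problem would prove that the \(\Delta_0\) hierarchy is infinite.

\section{Unprovability from a hardness assumption}
\label{sec:hardness}

The \(\Delta_0\) hierarchy is not expected to collapse.
In this section we derive the separation in \(L_0\) from an assumption of the opposite kind, a lower bound.
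Section~\ref{sec:assumption} states the assumption.
Section~\ref{sec:evasive} uses it to construct sets that contain no large set of lower complexity, and Section~\ref{sec:generic} uses these sets to choose the Skolem constants.
Section~\ref{sec:necessity} shows that the conclusion itself implies an open separation in complexity theory.
Throughout, \(L = L_0\).

\subsection{The assumption}
\label{sec:assumption}

Fix a universal Turing machine with polynomial simulation overhead.

\begin{definition}
  By (H) we denote the following statement.
  There are a \(\Delta_0\) function \(f\) with \(f(2^n) < 2^n\) and an \(\varepsilon > 0\) such that, for all sufficiently large \(n\), no program of length at most \(\varepsilon n\) outputs \(f(2^n)\) within \(2^{\varepsilon n}\) steps.
\end{definition}

Exhaustive search computes \(f(2^n)\) in time \(2^{O(n)}\).
So (H) says that, for some explicit search problem in the linear-time hierarchy, the exponent cannot be made arbitrarily small, even with a short hint.
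This resembles the exponential time hypothesis, but we do not know how to derive it from that hypothesis.

\begin{lemma}
  \label{lem:hard}
  Assume (H).
  There is a \(\Delta_0\) function \(F(z,y)\), with \(F(z,y) < z\) for \(z > 0\), that has the following property.
  For every \(\Delta_0\) function \(D(z,w)\) there is an \(s \geq 1\) such that all sufficiently large powers of two \(z\) satisfy
  \[
    \bigvee_{m=1}^{s} (\forall w)\bigl(w^s < z \rightarrow D(z,w) \neq F(z,z^m)\bigr).
  \]
\end{lemma}
\begin{proof}
  If \(z \geq 2\) and \(y = z^{j^2+i}\) with \(0 \leq i < j\), let \(F(z,y)\) be the \(i\)-th digit of \(f(z^j)\) in base \(z\).
  Otherwise let \(F(z,y) = 0\).

  For \(w < z\), the value \(D(z,w)\) is computable in time polynomial in \(z\).
  Hence there is a constant \(c\), depending only on \(D\), with the following property.
  For each fixed \(j\) and all large \(z = 2^n\), a program containing \(n\) and \(w_0, \dots, w_{j-1} < z\) outputs \(\sum_{i<j} D(z,w_i)z^i\) within \(z^c\) steps.
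  Choose \(j > c/\varepsilon\) and \(s \geq \max\{j^2+j, 2/\varepsilon\}\).

  Suppose that the disjunction fails for a large \(z = 2^n\).
  Then each of the \(j\) digits of \(f(2^{jn})\) has the form \(D(z,w_i)\) with \(w_i^s < z\).
  So \(f(2^{jn})\) is output within \(2^{\varepsilon jn}\) steps by a program of length \(j\lceil n/s\rceil + O(\log n) \leq \varepsilon jn\).
  This contradicts (H).
\end{proof}

\subsection{Evasive sets}
\label{sec:evasive}

Assume (H) and fix \(F\) as in Lemma~\ref{lem:hard}.
Take an elementary extension of \(\Std^*\) with a nonstandard element \(\nu\), let \(b = 2^{3^\nu}\), and let \(M_0\) be the substructure generated by \(b\).
By a \emph{small model} we mean a countable model of \(T\) that extends \(M_0\) and in which the standard powers of \(b\) are cofinal.
A small model \(M\) is a base model with \(I(M) = \Nat\), and \(M_0\) is one.

For \(Q \geq 2\) let \(q\) be the least prime with \(q \geq Q\); by Bertrand's postulate \(q \leq Q^2\).
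If \(r\) has the digits \(r^{(0)}, r^{(1)}, \dots\) in base \(q\), we let
\[
  P(r,Q,u) = \Bigl(\sum_k r^{(k)} u^k\Bigr) \bmod q.
\]
This is a \(\Delta_0\) function, since the intermediate values of Horner's rule form a base \(q\) number with at most as many digits as \(r\).
We use the Reed--Solomon property of this encoding: for each standard \(e\),
\begin{equation}
  \label{eq:rs}
  \text{distinct \(r, r' < Q^e\) satisfy \(P(r,Q,u) = P(r',Q,u)\) for fewer than \(e\) numbers \(u < Q\).}
\end{equation}
Let \(G(x,r,Q)\) be the bounded formula
\[
  x \bmod Q^3 = (x \bmod Q) + Q \cdot P(r, Q, x \bmod Q).
\]

\begin{definition}
  Write each standard \(i \geq 1\) as \(i = 2^{d_i - 1}(2m_i - 1)\).
  Thus \(d_i, m_i \leq i\), and \((d_i,m_i)\) runs through all pairs of positive integers.
  We let
  \begin{gather*}
    Q_i = b^{1/3^i}, \qquad r_i = F(b^{d_i}, b^{d_i m_i}), \\
    U_k = \{ x < b \mid G(x, r_i, Q_i) \text{ for } i = 1, \dots, k \}.
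  \end{gather*}
  For a small model \(M\), let \(U(M)\) be the set of its elements that belong to all \(U_k\).
\end{definition}

\begin{lemma}
  \label{lem:tails}
  In every small model, \(x \mapsto x \bmod Q_k\) is a bijection from \(U_k\) onto \([0,Q_k)\).
\end{lemma}
\begin{proof}
  Put \(Q_0 = b\), so that \(Q_{i-1} = Q_i^3\).
  The condition \(G(x,r_i,Q_i)\) determines \(x \bmod Q_{i-1}\) from \(x \bmod Q_i\).
  The prescribed value is less than \(Q_{i-1}\) and congruent to \(x\) modulo \(Q_i\).
  Apply this for \(i = k, \dots, 1\).
\end{proof}

The next lemma is a reconstruction argument of the kind familiar from derandomization (see, e.g., \cite{STV01}): a large subset of \(U_i\) reveals \(r_i\).

\begin{lemma}
  \label{lem:evasive}
  Let \(M\) be a small model, \(\theta(x,\vec{w})\) a bounded formula without parameters, and \(K \in \Nat\).
  There are standard \(i, e \geq 1\) such that for all \(\vec{w} < b^K\) in \(M\), if the set \(S_{\vec{w}} = \{ x < b \mid \theta(x,\vec{w}) \}\) is contained in \(U_i\), then it has fewer than \(e\) elements.
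\end{lemma}
\begin{proof}
  Let \(D(z, \langle \vec{w}, b', Q\rangle)\) be the least \(r < z\) such that
  \[
    (\forall x < b')\bigl(\theta(x,\vec{w}) \rightarrow G(x,r,Q)\bigr),
  \]
  or \(0\) if there is none.
  This is a \(\Delta_0\) function.
  Let \(s\) be given for \(D\) by Lemma~\ref{lem:hard}.
  Choose a standard \(K' \geq 1\) such that \(\langle \vec{w}, b, Q\rangle < b^{K'}\) whenever \(\vec{w} < b^K\) and \(Q \leq b\), and let \(d = sK'\).

  The conclusion of Lemma~\ref{lem:hard} is a true \(\Pi_1\) sentence, so it applies in \(M\) to \(z = b^d\).
  Hence there is an \(m \leq s\) such that
  \begin{equation}
    \label{eq:hard}
    D(b^d, w) \neq F(b^d, b^{dm}) \qquad \text{for all } w < b^{K'}.
  \end{equation}
  Choose \(i\) with \((d_i,m_i) = (d,m)\), and let \(e = 3^i d\), so that \(b^d = Q_i^e\).

  Suppose that \(S_{\vec{w}} \subseteq U_i\) has at least \(e\) elements.
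  By Lemma~\ref{lem:tails} they are distinct modulo \(Q_i\).
  By \eqref{eq:rs}, \(r_i\) is then the only \(r < b^d\) with \(G(x,r,Q_i)\) for all \(x \in S_{\vec{w}}\).
  Hence \(D(b^d, \langle \vec{w}, b, Q_i\rangle) = r_i\), contradicting \eqref{eq:hard}.
\end{proof}

\subsection{Generic Skolem constants}
\label{sec:generic}

We can now adjoin a Skolem constant in such a way that each of its ground terms either has an old value or lies outside some \(U_i\).

\begin{lemma}
  \label{lem:generic}
  Let \(M\) be a small model and let \(J_0 \supseteq J_1 \supseteq \cdots\) be nonempty bounded intervals of \(M\).
  There is a small model \(M' \supseteq M\) with an element that belongs to all \(J_k\), and such that \(U(M') = U(M)\).
\end{lemma}
\begin{proof}
  Call a subset of \(J_0\) \emph{large} if it is defined by a bounded formula with parameters in \(M\) and intersects every \(J_k\).
  If a large set is the union of finitely many sets defined in this way, then one of them is large.

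  Let \(S\) be large and let \(t(c)\) be a term with parameters in \(M\).
  We claim that there is a large \(S' \subseteq S\) such that \(t\) is constant on \(S'\), or \(t(S') \cap U_i = \varnothing\) for some \(i\).
  Apply Lemma~\ref{lem:evasive} to the sets \(t(S \cap J) \cap [0,b)\), where \(J\) ranges over the subintervals of \(J_0\).
  They are defined by one bounded formula whose parameters lie below a fixed power of \(b\).
  We obtain numbers \(i\) and \(e\).
  If \(\{ c \in S \mid t(c) \notin U_i \}\) is large, we are done.
  Otherwise \(t(S \cap J_k) \subseteq U_i\) for some \(k\).
  Then \(t\) takes fewer than \(e\) values on the large set \(S \cap J_k\), so it is constant on a large subset.
  This proves the claim.

  Enumerate all terms \(t(c)\) and apply the claim successively, starting from \(J_0\).
  This gives large sets \(S_0 \supseteq S_1 \supseteq \cdots\).
  By compactness, some elementary extension of \(M\) has an element \(c\) that belongs to all \(S_j\) and all \(J_k\).
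  Let \(M'\) be the substructure generated by \(M \cup \{c\}\).
  It is a small model, and each of its elements \(t(c)\) belongs to \(M\) or lies outside some \(U_i\).
\end{proof}

\begin{theorem}
  \label{thm:hardness}
  If (H) holds, then in the language of arithmetic
  \[
    \Pi_1(\Nat) + \ID{1} \nvdash \BS{1}.
  \]
\end{theorem}
\begin{proof}
  For \(k \geq 1\) and \(x < b\) let
  \[
    \mathrm{low}_k(x) = \lfloor x/2^{k-1}\rfloor \bmod 2, \qquad \mathrm{high}_k(x) = \lfloor 2^k x/b\rfloor \bmod 2.
  \]
  The set \(Z = U(M_0)\) is countable.
  So there is a binary sequence \((\pi_k)_{k \geq 1}\) that differs from \((\mathrm{low}_k(x))_{k \geq 1}\) for every \(x \in Z\).
  The conditions \(\mathrm{high}_1(p) = \pi_1, \dots, \mathrm{high}_k(p) = \pi_k\) define nested nonempty intervals of numbers \(p < b\).
  By Lemma~\ref{lem:generic} there is a small model \(M_1\) with \(U(M_1) = Z\) that has an element \(p\) in all of them.

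  Each small model has only countably many requests.
  Using Lemma~\ref{lem:generic} and the usual bookkeeping, we build a chain \(M_1 \subseteq M_2 \subseteq \cdots\) of small models with \(U(M_n) = Z\), such that every pending request over some \(M_n\) is met in a later model.
  The union \(M\) is a small model with \(U(M) = Z\).
  By Proposition~\ref{pro:requests} it satisfies \(\Pi_1(\Nat) + \ID{1}\).

  Let \(\chi(x,y)\) be the formula
  \[
    (\exists k \geq 1)\Bigl(b^{k^2} \leq y \wedge \bigl(\neg G(x,r_k,Q_k) \vee \mathrm{low}_k(x) \neq \mathrm{high}_k(p)\bigr)\Bigr).
  \]
  If \(b^{k^2} \leq y\), then \(b^{d_k m_k} \leq y\), so \(r_k\) and \(Q_k\) are given uniformly by \(\Delta_0\) functions of \(b\), \(k\), and \(y\).
  Hence \(\chi\) is a \(\Delta_0\) formula with the parameters \(b\) and \(p\).
  In \(M\), the condition \(b^{k^2} \leq y\) implies that \(k\) is standard.

  Every \(x < b\) in \(M\) has a witness \(y\).
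  Indeed, if \(x \notin Z\), then some \(G(x,r_k,Q_k)\) fails, and if \(x \in Z\), then \(\mathrm{low}_k(x) \neq \pi_k\) for some \(k\).
  On the other hand, let \(K \geq 1\) be standard.
  By Lemma~\ref{lem:tails} there is an \(x \in U_K\) with \(x \bmod Q_K = \sum_{k=1}^{K} \pi_k 2^{k-1}\).
  As \(Q_K\) is a nonstandard power of two, we have \(\mathrm{low}_k(x) = \pi_k\) for \(k \leq K\).
  So \(x\) has no witness \(y \leq b^K\).
  Thus collection fails for \(\chi\).
\end{proof}

\subsection{The need for an assumption}
\label{sec:necessity}

The \(\Delta_0\) relations of \(L_0\) are those of the linear-time hierarchy (see \cite[Section~V.2]{HP93}).
It is an open problem whether this hierarchy is properly contained in the polynomial-time hierarchy.
The following proposition combines Thapen's theorem with a standard observation about models in which \(x^{|x|}\) is partial (cf.\ \cite{WP89,AKP12}).

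\begin{proposition}
  \label{pro:necessity}
  If every relation in the polynomial-time hierarchy is \(\Delta_0\), then \(\Pi_1(\Nat) + \ID{1} \vdash \BS{1}\).
\end{proposition}
\begin{proof}
  Let \(M \models \Pi_1(\Nat) + \ID{1}\) and assume \((\forall x < a)(\exists y)\theta(x,y,\vec{v})\), where \(\theta\) is \(\Delta_0\) and \(a > 0\).
  By Theorem~\ref{thm:thapen} we may assume that \(b^{|b|}\) does not exist for some \(b > a\).
  The relation
  \[
    j \leq |b| \wedge (\exists y < b^j)\theta(x,y,\vec{v})
  \]
  belongs to the polynomial-time hierarchy, so it is defined in \(\Nat\) by a \(\Delta_0\) formula \(\rho(x,\vec{v},b,j)\).
  By a true \(\Pi_1\) sentence, \(\rho\) has this meaning in \(M\) whenever \(b^j\) exists.

  The existing powers \(b^j\) are cofinal in \(M\) and have \(j < |b|\).
  So for every \(x < a\) there is a least \(j(x)\) with \(\rho(x,\vec{v},b,j(x))\), and \(b^{j(x)}\) exists.
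  By \(\ID{0}\) the function \(j(x)\) attains a maximum \(j^*\) on \([0,a)\).
  Then \(b^{j^*}\) is the required bound.
\end{proof}

Hence the assumptions of Theorems~\ref{thm:collapse} and~\ref{thm:hardness} cannot be dropped without separating the two hierarchies.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have treated \(\Delta_1\) induction as a sequence of requests for Skolem constants, each of which may use the ground terms of the earlier ones as parameters.
These constants can be chosen very short (Lemma~\ref{lem:short}).
With an additional predicate, this answers Paris's question negatively for every axiom \(\Exp_g\) below Thapen's threshold (Theorem~\ref{thm:oracle}).
In the language of arithmetic, the answer is negative if the \(\Delta_0\) hierarchy collapses (Theorem~\ref{thm:collapse}) and also if (H) holds (Theorem~\ref{thm:hardness}).
With exponentiation, the positive answer extends to the parameter-free schemata (Theorem~\ref{thm:parameterfree}).

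An unconditional answer in the language of arithmetic remains open.
By Slaman's theorem, a negative answer would provide a model of \(\ID{0} + \neg\exp + \neg\BS{1}\), and so would also solve the problem of Wilkie and Paris.
The following questions may be more accessible.

\begin{question}
  Does (H) imply \(\ID{1} + \Exp_g \nvdash \BS{1}\) in \(L_0\) for every slow \(g\)?
  Can (H) be replaced by a lower bound for a decision problem?
\end{question}

\begin{question}
  For \(n \geq 2\), does \(\ID{n}^-\) prove \(\LD{n}^-\) without the base theory \(\IS{n-1}\)?
\end{question}

\end{document}
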